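# Implicit renewal theory on trees: necessary and sufficient conditions for power tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldie's implicit renewal theorem, extended to trees with real weights by Jelenković and Olvera-Cravioto, derives power tails from the absolute convergence of an integral. We show that ordinary convergence suffices, and that it is also necessary. We apply this to the equation $R\overset d=Q+\sum_iC_iR_i$ with arbitrarily dependent real weights, possibly infinitely many. For $\alpha>2$ we find a necessary and sufficient moment condition for $P(|R|>t)\sim Ht^{-\alpha}$ with $0<H<\infty$. For $\alpha\le2$, when the (suitably centred) additive term has a finite $\alpha$-th moment, the exact criterion is an $L\log L$ condition, except in two resonant cases at $\alpha=1$ and $\alpha=2$. There a strictly weaker condition is necessary and sufficient, and the tail constant acquires a correction term.

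## 1. Setting and previous results

Let $(Q,C_1,C_2,\dots)$ be real random variables with arbitrary dependence. A random number $N\le\infty$ of weights is encoded by $C_i=0$ for $i>N$. Put $m(s)=E\sum_i|C_i|^s$. Throughout we assume:

**(A)** $m(\beta)<1=m(\alpha)$ for some $0<\beta<\alpha$, and there is no $\lambda>0$ such that a.s. $\log|C_i|\in\lambda\mathbb Z$ for all nonzero $C_i$.

This follows from the hypotheses of [14]. Write
$$Y=\sum_i|C_i|^\alpha,\qquad \mu=E\sum_i|C_i|^\alpha\log\big(|C_i|^\alpha\big)\in(0,\infty].$$
Let $F_x^\pm(u)=(u^\pm)^\alpha\wedge e^x$. For a real random variable $R$, independent of the weights and with $E|R|^\beta<\infty$, define
$$r_\pm(x)=e^xP(\pm R>e^{x/\alpha}),\qquad I_\pm(x)=EF_x^\pm(R)=\int_{-\infty}^xr_\pm(y)\,dy,$$
$$G_\pm(x)=I_\pm(x)-E\sum_iF_x^\pm(C_iR)=\alpha\int_0^{e^{x/\alpha}}\Big(P(\pm R>t)-\sum_iP(\pm C_iR>t)\Big)t^{\alpha-1}dt. \tag{1.1}$$
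The symbols $F_x,r,I,G$ denote the sums of the two signed versions. Thus $r(x)\to H$ means $t^\alpha P(|R|>t)\to H$.

**The implicit renewal theorem.** The main theorem of Jelenković and Olvera-Cravioto [14, Theorem 3.4] extends [10, 13]. It states that $r_\pm$ converge if $R$ has all moments of order below $\alpha$ and the integrals (1.1) converge *absolutely* on $(0,\infty)$. Kevei's extensions for $N=1$ [17] also assume absolute integrability.

**The linear equation.** The main application in [14] is to
$$R\overset d=Q+\sum_iC_iR_i, \tag{1.2}$$
where the $R_i$ are i.i.d. copies of $R$, independent of $(Q,C_1,C_2,\dots)$. Theorem 4.6 of [14] shows that $H=\lim t^\alpha P(|R|>t)$ exists for the series solution if $E|Q|^\alpha<\infty$ and
$$\begin{cases}m(1)<1\ \text{ and }\ E(\sum_i|C_i|)^\alpha<\infty,&\alpha>1,\\ E(\sum_i|C_i|^{\alpha/(1+\eta)})^{1+\eta}<\infty\ \text{ for some }\eta\in(0,1),&\alpha\le1.\end{cases}\tag{1.3}$$

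Positivity of $H$ was left open there. It is known in the following cases:

- nonnegative data [15, 18];
- $N<\infty$, with moments of order greater than $\alpha$ and a further condition on one weight [1];
- constant $N$ and i.i.d. weights [5];
- i.i.d. weights given $N$, or bounded weights and constant $N$, with moments of order greater than $\alpha$ [6];
- under (1.3), when $Q$ is not a function of the weights [15].

For the maximum on the tree, [15] proves a power tail under the moment conditions in (1.3). The paper [4] obtains a limit under an $L\log L$-type assumption, but needs those moment conditions for positivity. An $L\log L$ condition is also used in [12] for subcritical branching random walks.

## 2. New results

**Theorem 1 (implicit renewal theorem).** Assume (A) and $E|R|^\beta<\infty$.

(i) There is a constant $K$, depending only on the law of the weights, such that
$$r(x)\le K\sup_{y\ge x-1}\max(G(y),0)\quad\text{for all }x.$$
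Conversely, if $\mu<\infty$ and $r$ is bounded, then $G$ is bounded.

(ii) If $\mu<\infty$ and $H$ is finite, then
$$r(x)\to H\quad\Longleftrightarrow\quad G(x)\to\mu H.$$
If $\mu=\infty$ and $G$ has a finite limit, then $r(x)\to0$.

(iii) Suppose $\mu<\infty$ and some weight is negative with positive probability. Then $r_+$ and $r_-$ both tend to $H/2<\infty$ if and only if $G(x)\to\mu H$ and $G_+(x+h)-G_+(x)\to0$ for every $h$.

For nonnegative weights, (i) and (ii) apply separately to $R^+$ and $R^-$. So Theorem 1 contains [14, Theorem 3.4].

The improvement is strict. Let $\mu<\infty$, and take $R\ge0$ with $r(x)=1+x^{-1}\sin x$ for large $x$. With $\xi$ as in Section 3,
$$G'(x)=x^{-1}\big(\sin x-E\sin(x-\xi)+o(1)\big).$$
This is not absolutely integrable, because $Ee^{-i\xi}\ne1$.

**From now on, except in Section 3, assume $\mu<\infty$.** In (1.2) the series is required to converge a.s. We ask when a solution satisfies

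**(P)** $\quad t^\alpha P(|R|>t)\to H$ for some $H\in(0,\infty)$.

Call a solution *admissible* if it is nonconstant and $E|R|^\beta<\infty$ for some $\beta$ as in (A), with $\beta\ge1$ when $\alpha>1$. Every solution satisfying (P) is admissible, since $m<1$ on $[\beta,\alpha)$.

For $\alpha\le1$ put $(\tilde R,\tilde Q)=(R,Q)$. For $\alpha>1$ put
$$\tilde R=R-ER,\qquad\tilde Q=Q+\sum_iC_i\,ER-ER.$$
Section 5 shows that $\tilde Q$ is well defined. Let $X_i=C_i\tilde R_i$ and $S=\tilde Q+\sum_iX_i$. Consider the conditions

**(M)** $\quad E|\tilde Q|^\alpha<\infty$ and $E(\sum_iC_i^2)^{\alpha/2}<\infty$;

**(L)** $\quad E[Y\log^+Y]<\infty$.

The second half of (M) is automatic when $\alpha\le2$. Under (M), we call two cases *resonant* and define $q$ in each:

- $\alpha=2$, with $q=E\tilde Q^2$;
- $\alpha=1$, all weights nonnegative and $EQ\ne0$, with $q=|EQ|$.

**Theorem 2 (linear equation).** Let $R$ be an admissible solution of (1.2).

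(a) If (M) and (L) hold, then (P) holds, with
$$H=\mu^{-1}E\Big[|S|^\alpha-\sum_i|X_i|^\alpha\Big]>0.$$
Moreover $t^\alpha P(\pm R>t)\to H_\pm$. If the weights are nonnegative, $H_\pm=\mu^{-1}E[(S^\pm)^\alpha-\sum_i(X_i^\pm)^\alpha]$. Otherwise $H_\pm=H/2$.

(b) If $\alpha>2$, or if (L) holds, then (P) is equivalent to (M).

(c) If (M) holds, (L) fails and the case is not resonant, then $t^\alpha P(|R|>t)\to0$.

(d) If (M) holds, (L) fails and the case is resonant, then (P) holds if and only if the limit
$$c=\lim_{y\to\infty}(\log y)\,E[Y;Y>y]$$
exists and is finite. In that case
$$H=\frac q{\mu+c}.$$

The hypotheses of [14, Theorem 4.6] imply (M) and, as noted in Section 4, also (L). Thus (a) settles the positivity question of [14] for every nonconstant solution, with no further assumptions.

Let $\mathbb U=\bigcup_{n\ge0}\mathbb N^n$. Attach i.i.d. copies $(Q_v,C_{v1},C_{v2},\dots)$ of the data to the vertices $v\in\mathbb U$, and put $\Pi_\emptyset=1$, $\Pi_{vi}=\Pi_vC_{vi}$. Then $E\sum_{|v|=n}|\Pi_v|^s=m(s)^n$.

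**Theorem 3 (maximum).** Let $Q\ge0$, $0<EQ^\alpha<\infty$ and $M=\sup_v|\Pi_v|Q_v$. Then $t^\alpha P(M>t)$ has a finite limit. The limit is positive if and only if (L) holds.

**Example.** Let $C_i=A_i1_{\{i\le N\}}$ satisfy (A), where the $A_i$ are i.i.d. and symmetric, with $|A_i|$ bounded away from $0$ and $\infty$. Let $Q$ be a symmetric random sign. Take $Q,N,(A_i)$ independent, with $P(N>n)\sim\kappa/(n\log^2n)$. Then (L) fails and $c=\kappa/EN$. The solution $R=\sum_v\Pi_vQ_v$ has tail $o(t^{-\alpha})$ if $\alpha<2$. If $\alpha=2$, its tail is asymptotic to $(\mu+\kappa/EN)^{-1}t^{-2}$.

**Scope.** We do not treat arithmetic weights. Theorem 2 does not cover the case where $\alpha\le2$ and both (M) and (L) fail.

**Methods and conventions.** The compactness argument in Section 3 follows Feller's proof of the renewal theorem [9]; see also [16]. The thinning of $Q$ in Section 4 adapts an idea from [15]. Iterated square functions were used for weighted branching processes in [2].

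The letters $K$ and $k$ denote positive nonrandom constants, which may change from line to line. $P_C$ and $E_C$ denote conditioning on $(Q,C_1,C_2,\dots)$. We use the following classical results.

- *Choquet–Deny* [8]. On a locally compact abelian group, a bounded continuous function with $\rho(g)=E\rho(g-\zeta)$ is invariant under translation by every point in the support of $\zeta$.
- *Von Bahr–Esseen* [3]. For martingale differences $d_j$ and $1\le p\le2$, $E|\sum d_j|^p\le2\sum E|d_j|^p$.
- *Burkholder–Davis–Gundy* [7]. If $\Phi$ is convex and increasing, $\Phi(0)=0$ and $\Phi(2u)\le K\Phi(u)$, then $E\Phi(\sup_n|\sum_{j\le n}d_j|)\le K_\Phi E\Phi((\sum d_j^2)^{1/2})$.

## 3. Proof of Theorem 1

Define a random element $(\varepsilon,\xi)$ of $\{\pm1\}\times\mathbb R$ by
$$Ef(\varepsilon,\xi)=E\sum_{i:C_i\neq0}|C_i|^\alpha f(\operatorname{sgn}C_i,\ \alpha\log|C_i|).$$
Put $\gamma=1-\beta/\alpha$. Then $Ee^{-\gamma\xi}=m(\beta)<1$, so $E\xi^-<\infty$ and $E\xi=\mu>0$. By scaling, and because $F_x(u)\le|u|^\beta e^{\gamma x}$,
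$$G_\pm(x)=I_\pm(x)-EI_{\pm\varepsilon}(x-\xi),\qquad G(x)=I(x)-EI(x-\xi),\qquad I(x)\le e^{\gamma x}E|R|^\beta. \tag{3.1}$$

**Part (i).** Let $\zeta_n$ be a random walk with steps distributed as $\xi$, and let $\tau=\tau_\ell$ be its first passage time above $\ell>0$. The elementary renewal theorem [11, Chapter 3] gives $E\tau_\ell<\infty$ and $E\tau_\ell/\ell\to1/\mu$, where $1/\infty=0$. By (3.1) and optional stopping,
$$I(x)-EI(x-\zeta_{\tau\wedge n})=E\sum_{j<\tau\wedge n}G(x-\zeta_j).$$
Since $I$ is nonnegative and nondecreasing,
$$EI(x-\zeta_{\tau\wedge n})\le I(x-\ell)+EI(x-\zeta_n)\le I(x-\ell)+e^{\gamma x}m(\beta)^nE|R|^\beta.$$
Also $\zeta_j\le\ell$ for $j<\tau$. Letting $n\to\infty$ gives
$$I(x)-I(x-\ell)\le E\tau_\ell\,\sup_{y\ge x-\ell}\max(G(y),0). \tag{3.2}$$

Since $e^{-x}r(x)$ is nonincreasing, for $h>0$ we have
$$\frac{I(x+h)-I(x)}{e^h-1}\le r(x)\le\frac{I(x)-I(x-h)}{1-e^{-h}}. \tag{3.3}$$
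Taking $\ell=h=1$ proves the first claim. The converse follows from $|G|\le E|\xi|\sup r$.

**Part (ii).** If $r\to H$, then $r$ is bounded. When $\mu<\infty$, dominated convergence gives $G(x)=E\int_0^\xi r(x-y)\,dy\to\mu H$.

Now suppose $G\to g\in\mathbb R$, with $\mu\le\infty$. By (3.1), $G$ is bounded. By (i), $r$ is bounded, so $I$ is Lipschitz. Every sequence tending to infinity therefore has a subsequence $x_n$ along which $I(x_n+y)-I(x_n)\to J(y)$ locally uniformly.

Fix $h$ and put $\rho(y)=J(y+h)-J(y)$. This function is bounded and continuous. Since $G(x_n+y+h)-G(x_n+y)\to0$, bounded convergence gives $\rho(y)=E\rho(y-\xi)$. By (A) and Choquet–Deny, $\rho$ is constant. Hence $J$ is additive, and $J(y)=H'y$ for some $H'\ge0$.

If $\mu<\infty$, dominated convergence gives $g=\lim G(x_n)=-EJ(-\xi)=\mu H'$. If $\mu=\infty$, (3.2) gives $H'\ell\le|g|E\tau_\ell$ for all $\ell$, so $H'=0$. In both cases $H'$ does not depend on the subsequence. Thus $I(x+h)-I(x)\to H'h$ for every $h$, and (3.3) gives $r\to H'$.

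**Part (iii).** Necessity follows from (ii) and
$$G_+(x+h)-G_+(x)=\int_x^{x+h}\big(r_+(y)-Er_\varepsilon(y-\xi)\big)dy.$$

For sufficiency, note that the increments of both $G_+$ and $G_-$ tend to zero. Take subsequential limits $J_\pm$ of $I_\pm(x_n+\cdot)-I_\pm(x_n)$. The function $\rho(\pm1,y)=J_\pm(y+h)-J_\pm(y)$ satisfies $\rho(e,y)=E\rho(e\varepsilon,y-\xi)$.

The support of $(\varepsilon,\xi)$ generates a dense subgroup of $\{\pm1\}\times\mathbb R$. Indeed, the doubles of its points generate a dense subgroup of $\{1\}\times\mathbb R$, and some point has sign $-1$. So $\rho$ is constant, and $J_+(y)=J_-(y)=Hy/2$. Now apply (3.3) to $r_\pm$. ∎

We record one further fact. If $\mu<\infty$ and $J$ is Lipschitz, then
$$\int_0^x\big(J(y)-EJ(y-\xi)\big)dy=\mu J(x)+o(x). \tag{3.4}$$
Indeed, the left side equals $E\int_0^\xi(J(x-u)-J(-u))\,du$. The integrand differs from $J(x)-J(0)$ by at most $K(|\xi|\wedge x)$, and $E[|\xi|(|\xi|\wedge x)]=o(x)$.

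## 4. Entropy and the maximum

Define the entropy of the weights by
$$\mathcal E=\sum_i|C_i|^\alpha\log\frac Y{|C_i|^\alpha}=Y\log Y-\alpha\sum_i|C_i|^\alpha\log|C_i|.$$
Since $E|\xi|<\infty$, we have $\mathcal E<\infty$ a.s., and **(L) is equivalent to $E\mathcal E<\infty$**.

The inequality $p\log(1/p)\le Kp^{1/(1+\eta)}$ on $[0,1]$ gives $\mathcal E\le K(\sum_i|C_i|^{\alpha/(1+\eta)})^{1+\eta}$ for each $\eta>0$. So (1.3) implies (L); take $1+\eta=\alpha$ when $\alpha>1$.

**Lemma 4.** Let $\chi_i\ge0$ be independent. Let $w_i\ge0$ be constants with $w=\sum w_i<\infty$ and $\mathcal E_w=\sum w_i\log(w/w_i)<\infty$. Put
$$B_t=\#\{i:\chi_i>t\},\qquad b_t=EB_t,\qquad Z=\int_0^\infty(B_t-1)^+dt.$$
Thus $Z$ is the sum of the $\chi_i$ with one largest term removed.

1. $E(B_t-1)^+\le b_t\wedge b_t^2$.
2. If $P(\chi_i>t)\le Kw_i/t$ for all $i,t$, then $b_t\le\bar b_t:=K\sum_i(1\wedge w_i/t)$, and
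$$EZ\le\int_0^\infty(\bar b_t\wedge\bar b_t^2)\,dt\le K(w+\mathcal E_w).$$
3. If $P(\chi_i>t)\ge kw_i/t$ for $t\ge w_i$, then $EZ\ge k\mathcal E_w-w$.

*Proof.* For 1, use $(B_t-1)^+\le B_t\wedge B_t(B_t-1)$ and $EB_t(B_t-1)\le b_t^2$. For 2, use $\int_0^w\sum_i(1\wedge w_i/t)\,dt=w+\mathcal E_w$ and $\int_w^\infty(w/t)^2dt=w$. For 3, use $EZ\ge\int_0^w(b_t-1)\,dt$. ∎

Fix an enumeration of $\mathbb U$ as a sequence in which every vertex comes after its parent. Put $\Pi^*=\sup_v|\Pi_v|$.

**Proof of Theorem 3.** We have $EM^\beta\le EQ^\beta/(1-m(\beta))$ and $M=Q\vee\sup_i|C_i|M_i$, where $M_i$ is the copy of $M$ in the subtree of $i$. Let $B_t$ count the terms among $Q^\alpha,|C_1M_1|^\alpha,|C_2M_2|^\alpha,\dots$ that exceed $t$. The function $G$ associated with $M$ is
$$G(x)=EF_x(Q)-E\int_0^{e^x}(B_t-1)^+dt\le EQ^\alpha.$$
By Theorem 1(i),
$$P(M>t)\le K\,EQ^\alpha\,t^{-\alpha}, \tag{4.1}$$
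with $K$ independent of $Q$, and $G$ is bounded. Hence $Z=\int_0^\infty(B_t-1)^+dt$ has finite mean and $G$ converges. By Theorem 1(ii),
$$t^\alpha P(M>t)\to(EQ^\alpha-EZ)/\mu. \tag{4.2}$$

If this limit is positive, then $P(M>t)\ge kt^{-\alpha}$ for $t\ge1$. Lemma 4(3), applied conditionally to the terms $|C_iM_i|^\alpha$, gives $kE\mathcal E\le EZ+1<\infty$. So (L) holds.

Conversely, assume (L). First replace $Q$ by a variable $Q^{(\lambda)}$, independent of the weights, equal to $\lambda\ge1$ with probability $\lambda^{-\alpha}$ and to $0$ otherwise. Its $\alpha$-th moment is $1$.

Condition on the weights of the root, and apply Lemma 4 with $w_0=1$ and $w_i=|C_i|^\alpha$. By (4.1), the majorant $\bar b_t$ can be chosen independently of $\lambda$. By (L), $E\int_0^\infty(\bar b_t\wedge\bar b_t^2)\,dt<\infty$. By Markov's inequality,
$$b_t\le K\lambda^{\beta-\alpha}t^{-\beta/\alpha}\Big(1+\sum_i|C_i|^\beta\Big)\to0\qquad(\lambda\to\infty).$$
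Dominated convergence gives $EZ^{(\lambda)}\to0$. So the limit (4.2) for $M^{(\lambda)}$ is positive for some $\lambda$. Since $M^{(\lambda)}\le\lambda\Pi^*$, we have proved
$$\text{(L)}\quad\Longrightarrow\quad P(\Pi^*>t)\ge kt^{-\alpha}\quad(t\ge1). \tag{4.3}$$

Return to the original $Q$. The event that $v$ is the first vertex in the enumeration with $|\Pi_v|>t$ is independent of the subtree of $v$. Therefore $P(M>\eta t)\ge P(\Pi^*>t)P(M>\eta)$, and the last factor is positive for small $\eta>0$. ∎

## 5. The linear equation: upper and lower bounds

Let $R$ be an admissible solution.

**Centring.** Suppose $\alpha>1$. If $\beta\le2$, then $\sum|C_i|^\beta<\infty$ a.s. If $\beta>2$, the convergence of $\sum C_iR_i$ with $R$ nonconstant forces $\sum C_i^2<\infty$ a.s., by symmetrization and the three-series theorem. In both cases $\sum C_i(R_i-ER)$ converges a.s. and in $L^{\beta\wedge2}(P_C)$.

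Thus $\tilde Q$ is well defined, $S\overset d=\tilde R$, and $\tilde Q=E_CS$ is centred. A shift does not change the limits in Theorem 2. **We drop the tildes and assume $ER=EQ=0$ whenever $\alpha>1$.**

If $\beta>2$, then $ER^2=EQ^2+m(2)ER^2$, so $m(2)\le1$. If $m(2)<1$, replace $\beta$ by $2$. If $m(2)=1$, then $Q=0$, and by convexity we can lower $\beta$ to $\beta\wedge4$. So we may assume that
$$\text{either }\ \beta\le2,\qquad\text{or }\ 2<\beta\le4,\ \ m(2)=1,\ \ Q=0. \tag{5.1}$$

Put $D_x^\pm=F_x^\pm(S)-\sum_iF_x^\pm(X_i)$ and $D_x=D_x^++D_x^-$. By (1.2), $G_\pm(x)=ED_x^\pm$.

**Iteration.** Assume (M). Let $R_v$ be i.i.d. copies of $R$, independent of the tree. Then
$$R\overset d=R^{(n)}:=\sum_{|v|<n}\Pi_vQ_v+\sum_{|v|=n}\Pi_vR_v. \tag{5.2}$$
For $\alpha\le1$ this sum converges absolutely. For $\alpha>1$ its terms, taken in our enumeration, are martingale differences whose moments of order $\beta\wedge2$ are summable. By von Bahr–Esseen the sum converges unconditionally in $L^{\beta\wedge2}$. In either case it can be regrouped by subtrees, and (5.2) follows by induction.

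**Lemma 5.** Under (M), $r$ is bounded.

*Proof.* If $\alpha\le1$, then $F_x$ is subadditive. So $G\le E|Q|^\alpha$, and Theorem 1(i) applies.

For $\alpha>1$ we reduce to the index $\alpha/2$; finitely many such reductions prove the lemma. The squared terms of (5.2) sum to
$$V_n=\sum_{|v|<n}\Pi_v^2Q_v^2+\sum_{|v|=n}\Pi_v^2R_v^2.$$
We claim that $V_n$ converges in $L^{\beta/2}$ to a solution of
$$V\overset d=Q^2+\sum_iC_i^2V_i. \tag{5.3}$$

If $\beta\le2$, take $V=\sum_v\Pi_v^2Q_v^2$. Subadditivity gives $EV^{\beta/2}<\infty$ and $E|V_n-V|^{\beta/2}\le Km(\beta)^n$.

In the second case of (5.1), let $W_n=\sum_{|v|=n}\Pi_v^2$. Von Bahr–Esseen and (M) give
$$E|W_{n+1}-W_n|^{\beta/2}+E|V_n-W_nER^2|^{\beta/2}\le Km(\beta)^n.$$
So we can take $V=ER^2\cdot\lim W_n$. This proves the claim.

The weights $C_i^2$ satisfy (A) with index $\alpha/2$, and have the same $Y$ and $\mu$. The solution $V$ is constant or admissible. This needs checking only when $\beta<2<\alpha$, and then $m(2)<1$ and $EV=EQ^2/(1-m(2))<\infty$. Condition (M) for (5.3) follows from (M) for (1.2) and $\sum C_i^4\le(\sum C_i^2)^2$. By induction, $t^\alpha P(\sqrt V>t)$ is bounded.

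Apply Burkholder–Davis–Gundy to $R^{(n)}/t$, with $\Phi(u)=\int_0^u(y\wedge1)^\alpha dy$. Since $\Phi$ is Lipschitz and $\sqrt{V_n}\to\sqrt V$ in $L^1$, we obtain $E\Phi(|R|/t)\le KE\Phi(\sqrt V/t)$. Hence
$$t^\alpha P(|R|>t)\le K\int_0^\infty(1\wedge y^{-\alpha})\,(ty)^\alpha P(\sqrt V>ty)\,dy. \tag{5.4}$$
The right side is bounded because $\alpha>1$. ∎

**Lemma 6.** Under (M) and (L), $\liminf_{x\to\infty}r(x)>0$.

*Proof.* As $R$ is nonconstant, there is $\eta>0$ with $k_0=\inf_{y\in\mathbb R}P(|R-y|>\eta)>0$.

For $|v|\le n$, let $\Omega_v$ be the event that $v$ is the first vertex of depth at most $n$ with $|\Pi_v|>t$. Write $R^{(n)}=\Pi_vR'+R''$, where $\Pi_vR'$ collects the terms of (5.2) in the subtree of $v$. Then $R'\overset d=R$, and $R'$ is independent of $(\Pi_v,R'',1_{\Omega_v})$. Hence
$$P(|R^{(n)}|>\eta t,\ \Omega_v)\ge k_0P(\Omega_v).$$
Summing over $v$ and letting $n\to\infty$ gives $P(|R|>\eta t)\ge k_0P(\Pi^*>t)$. Now use (4.3). ∎

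## 6. Proof of Theorem 2(a) and (b)

We have $\sum|X_i|^\alpha<\infty$ a.s., because $E\sum|X_i|^\beta<\infty$. Let $X^*$ be a term $X_i$ of largest modulus, and put
$$W=S-X^*,\qquad Z=\sum_i|X_i|^\alpha-|X^*|^\alpha,$$
$$\sigma_0=(Y+\mathcal E)^{1/\alpha},\qquad\nu=\Big(\sum_iC_i^2\Big)^{1/2},\qquad\sigma=\sigma_0+\nu+|Q|.$$
All of these are a.s. finite.

**Lemma 7.** If $r$ is bounded, then a.s.
$$E_CZ\le K\sigma_0^\alpha,\qquad E_C\sup_x|D_x^\pm|\le K\sigma^\alpha,\qquad E_CD_x\ge k(\sigma^\alpha\wedge e^x)-K\sigma_0^\alpha.$$

*Proof.* The first bound is Lemma 4(2). Assume $\sigma>0$, and write $\|\cdot\|_p=(E_C|\cdot|^p)^{1/p}$. From $P_C(|X^*|>t)\le KYt^{-\alpha}$ we get
$$\|X^*\|_p\le K_p\sigma_0\qquad(0<p<\alpha). \tag{6.1}$$

*Step 1: $W$ has a moment of order greater than $\alpha$.* For $u\ge\sigma$ let $S^{[u]}=Q+\sum_iX_i1_{\{|X_i|\le u\}}$. Integrating the tail bound gives
$$\sum_iE_C[|X_i|^\alpha\wedge u^\alpha]\le K\big(Y+\mathcal E+Y\log(u^\alpha/Y)\big)\le Ku^\alpha.$$
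This yields $|E_CS^{[u]}|\le Ku$ for $\alpha\le1$, and $\operatorname{Var}_CS^{[u]}\le Ku^2$ for $\alpha\le2$. Both bounds hold in the remaining cases too. For $\alpha>1$, centring gives
$$\sum_i\big|E_C[X_i;|X_i|\le u]\big|\le\sum_iE_C[|X_i|;|X_i|>u]\le KYu^{1-\alpha}\qquad(u>0). \tag{6.2}$$
For $\alpha>2$ the variance is at most $\nu^2ER^2$.

Bernstein's inequality now gives $P_C(|S^{[u]}|>yu)\le Ke^{-ky}$. If at most one $|X_i|$ exceeds $u$, then $|W|\le|S^{[u]}|+u$. Two of them exceed $u$ with conditional probability at most $KY^2u^{-2\alpha}$. Taking $u=\lambda^{3/4}\sigma$, we get $P_C(|W|>\lambda\sigma)\le K\lambda^{-3\alpha/2}$ for $\lambda\ge1$. Thus
$$\|W\|_{5\alpha/4}\le K\sigma,\qquad\|W-Q\|_{5\alpha/4}\le K(\sigma_0+\nu). \tag{6.3}$$
The second bound comes from the same argument with $Q$ omitted.

*Step 2: the upper bound.* Put $T=e^{x/\alpha}$, $\bar y=|y|\wedge T$ and $\theta=(\alpha\wedge1)/2$. Let $F$ be one of $F_x^+,F_x^-,F_x$, and let $D$ be the corresponding $D_x^+,D_x^-,D_x$.

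If $|z|\le|y|$, then $|F(y+z)-F(y)|$ is at most $\bar z^\alpha$ for $\alpha\le1$, and at most $\alpha(2\bar y)^{\alpha-1}\bar z$ for $\alpha>1$. Hence
$$|F(y+z)-F(y)-F(z)|\le K\bar y^{\alpha-\theta}\bar z^\theta.$$
Applying this to $X^*$ and $W$, in order of size, gives
$$|D-F(W)|\le Z+K\sum_{\vartheta\in\{\theta,\alpha-\theta\}}|X^*|^{\alpha-\vartheta}\bar W^\vartheta. \tag{6.4}$$
Use Hölder's inequality with $\bar W\in L^{5\alpha/4}$. The moment of $X^*$ then required has order less than $\alpha$. So (6.1) and (6.3) give
$$E_C\big[|X^*|^{\alpha-\vartheta}\bar W^\vartheta\big]\le K\sigma_0^{\alpha-\vartheta}(\sigma\wedge T)^\vartheta. \tag{6.5}$$
This also holds with $T=\infty$. Together with (6.3) and (6.4), it proves the second bound of the lemma.

*Step 3: the lower bound.* We claim that $P_C(|W|\ge k\sigma)\ge k$ whenever $\sigma\ge K_0\sigma_0$, for a large constant $K_0$.

If $\alpha\le2$, then $\nu\le\sigma_0$ and $|Q|\ge\sigma-2\sigma_0$. The claim follows from the second bound in (6.3).

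If $\alpha>2$, then $\|S\|_2^2=Q^2+\nu^2ER^2$, so $\|W\|_2\ge k\sigma$ by (6.1). The claim follows from (6.3) and the Paley–Zygmund inequality.

Whatever the ratio $\sigma/\sigma_0$, it follows that $E_CF_x(W)\ge k(\sigma\wedge T)^\alpha-K\sigma_0^\alpha$. By Young's inequality, the right side of (6.5) is at most $\eta(\sigma\wedge T)^\alpha+K_\eta\sigma_0^\alpha$ for any $\eta>0$. Inserting these bounds in (6.4) completes the proof. ∎

**Proof of (a).** By Lemma 5, $r$ is bounded. By (M) and (L), $E\sigma^\alpha<\infty$. Lemma 7 and dominated convergence give
$$G_\pm(x)\to E\Big[(S^\pm)^\alpha-\sum_i(X_i^\pm)^\alpha\Big].$$
Theorem 1 gives the limits and the formulas. Lemma 6 gives $H>0$. ∎

**Proof of (b).** Suppose (L) holds and $r$ is bounded. Then $G$ is bounded, and Lemma 7 gives
$$kE[\sigma^\alpha\wedge e^x]\le G(x)+KE\sigma_0^\alpha\le K.$$
So $E\sigma^\alpha<\infty$, and (M) holds. Together with (a), this proves the equivalence under (L).

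Now let $\alpha>2$. Each of (P) and (M) makes $r$ bounded, so it suffices to show that boundedness of $r$ implies (L). For $2\le p<\alpha$ we have $E_C|S|^p\ge(ER^2)^{p/2}\nu^p$, so $E\nu^p<\infty$. Also $Y\le\nu^\alpha$. Splitting the weights at $|C_i|=\sqrt\nu$ gives
$$Y\log^+Y\le\alpha Y\log^+\nu\le2\alpha\sum_i|C_i|^\alpha\log^+|C_i|+\alpha\,\nu^{1+\alpha/2}\log^+\nu.$$
This is integrable, since $\mu<\infty$ and $1+\alpha/2<\alpha$. ∎

## 7. Proof of Theorem 2(c) and (d)

Assume that (M) holds and (L) fails. By the last proof, $\alpha\le2$. By Lemma 5 and Theorem 1(i), $r$ and $G$ are bounded, so $I_\pm$ are Lipschitz.

### 7.1 The cases $\alpha<1$ and $1<\alpha<2$

Let $\alpha<1$. Subadditivity gives $F_x(S)\ge F_x(X^*)-|Q|^\alpha-Z$, and hence
$$-|Q|^\alpha-2Z\le D_x\le|Q|^\alpha.$$
For $0\le z\le y$ we have $(y+z)^\alpha\le y^\alpha+\alpha z^\alpha$. Adding the terms $|X_i|$ one at a time, starting from $|X^*|$, gives $|S|^\alpha\le|Q|^\alpha+|X^*|^\alpha+\alpha Z$. Therefore
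$$\lim_{x\to\infty}D_x\le|Q|^\alpha-(1-\alpha)Z.$$
Since $G$ is bounded, Fatou's lemma applied to $|Q|^\alpha-D_x$ gives $EZ<\infty$. By dominated convergence $G$ converges, so $r$ has a limit. If this limit were positive, Lemma 4(3) would give $E\mathcal E<\infty$, which is (L). So $r\to0$.

Let $1<\alpha<2$. Applying the case just proved to (5.3) gives $t^\alpha P(\sqrt V>t)\to0$. Dominated convergence in (5.4) gives $r\to0$.

### 7.2 A lemma for $\alpha\in\{1,2\}$

Put
$$s=e^x,\qquad a(x)=E[Y;Y>e^x],\qquad\Lambda=|Q|^\alpha+\sum_i|C_i|^\alpha\big(1+\big|\log|C_i|\big|\big).$$
Then $Y\le\Lambda$ and $E\Lambda<\infty$.

**Lemma 8.** Let $J\ge0$ be a function, and let the random variables $\Delta_x$ satisfy:

1. $YJ(x)-s-K\Lambda\le\Delta_x\le YJ(x)+K\Lambda$.
2. On $\{\Lambda\le s\}$ we have $\Delta_x\ge-K\Lambda$. On $\{\Lambda\le s,\ YJ(x)^2\le s\}$ we have $\Delta_x\le K\Lambda$.
3. $\Delta_x\to0$ a.s. as $x\to\infty$.

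Then
$$J(x)a(x)-o(1)\le E\Delta_x\le J(x)\,E[Y;YJ(x)^2>e^x]+o(1). \tag{7.1}$$

*Proof.* If $YJ(x)^2\le s<\Lambda$, then $YJ(x)\le\sqrt{Ys}\le\Lambda$. So conditions 1 and 2 imply
$$YJ(x)1_{\{Y>s\}}-K\Lambda\le\Delta_x\le YJ(x)1_{\{YJ(x)^2>s\}}+K\Lambda.$$
The variables $(\Delta_x-YJ(x)1_{\{YJ(x)^2>s\}})^+$ and $(YJ(x)1_{\{Y>s\}}-\Delta_x)^+$ are thus at most $K\Lambda$. They tend to zero a.s. by condition 3. Apply dominated convergence. ∎

### 7.3 The case $\alpha=2$

Here $q=EQ^2>0$, since otherwise $V=0$ and (5.4) gives $R=0$. Put $\Delta_x=Q^2-E_CD_x$, so that
$$G(x)=q-E\Delta_x. \tag{7.2}$$
We check the conditions of Lemma 8 with $J=I$.

*Condition 1.* As $I$ is Lipschitz,
$$\Gamma:=\sum_iE_CF_x(X_i)=\sum_iC_i^2\,I(x-\log C_i^2)=YI(x)+O(\Lambda).$$
Also $0\le F_x(S)\le s$.

*Condition 2.* Suppose $\Lambda\le s$, and let $S'=S^{[\sqrt s]}$ be the truncated sum. We have $s\sum_iP_C(X_i^2>s)\le KY$. By (6.2), the absolute values of the truncated means sum to at most $K\sqrt Y$. Hence
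$$E_CF_x(S)=E_CF_x(S')+O(Y),\qquad E_CS'^2=\Gamma+O(\Lambda).$$
It follows that
$$\Delta_x=E_C(S'^2-s)^++O(\Lambda)\ge-K\Lambda.$$
Next, $\sum_iE_C[X_i^4;X_i^2\le s]\le KYs$, so $E_CS'^4\le K(\Lambda^2+\Gamma^2+Ys)$. If also $YI(x)^2\le s$, this is at most $K\Lambda s$. Since $(S'^2-s)^+\le S'^4/s$, we then get $\Delta_x\le K\Lambda$.

*Condition 3.* By Lemma 7 and conditional dominated convergence,
$$\Delta_x\to Q^2-E_C\Big[S^2-\sum_iX_i^2\Big]=-2E_C\sum_{j\ge1}X_j(Q+X_1+\dots+X_{j-1}).$$
Under $P_C$ the summands are martingale differences. Their $\beta$-th moments are at most $K|C_j|^\beta(|Q|^\beta+\sum_i|C_i|^\beta)$, and $1\le\beta<2$. So the series converges in $L^\beta(P_C)$ and has mean zero.

Thus (7.1) holds with $J=I$.

### 7.4 The case $\alpha=1$

By subadditivity, $G_\pm\le E|Q|$. Their sum is bounded, so both are bounded. By (3.1),
$$G_+=P(\varepsilon=-1)(I_+-I_-)+O(1).$$
So **if negative weights occur, then $I_+-I_-$ is bounded**. Consequently, with or without negative weights,
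$$\sum_{i\ge1}E_CF_x^\pm(X_i)=YI_\pm(x)+O(\Lambda).$$

Put $X_0=Q$ and
$$\Sigma_\pm=\sum_{i\ge0}X_i^\pm,\qquad U_x^\pm=\sum_{i\ge0}(X_i^\pm\wedge s),\qquad\Delta_x^\pm=E_C(U_x^\pm-s)^+,\qquad\delta_\pm(x)=E\Delta_x^\pm\ge0.$$
Then
$$E_CU_x^\pm=YI_\pm(x)+O(\Lambda),\qquad\operatorname{Var}_CU_x^\pm\le KYs. \tag{7.3}$$

Lemma 8 applies to $\Delta_x^\pm$ with $J=I_\pm$. Conditions 1 and 2 follow from (7.3) and $U-s\le(U-s)^+\le U\wedge(U^2/s)$. For condition 3, note that $(U_x^\pm-s)^+$ vanishes for large $x$ and is at most $|Q|+Z$, while $E_CZ<\infty$.

Since $U_x^\pm=\Sigma_\pm\wedge s+(U_x^\pm-s)^+$, we have
$$G_\pm(x)=E[Q^\pm\wedge s]-E[\Sigma_\pm\wedge s-S^\pm\wedge s]-\delta_\pm(x).$$
The variable in the middle expectation increases to $\Sigma_\pm-S^\pm=\Sigma_+\wedge\Sigma_-$. As $G_\pm$ is bounded, $d=E[\Sigma_+\wedge\Sigma_-]$ is finite, and
$$G_\pm(x)=EQ^\pm-d-\delta_\pm(x)+o(1). \tag{7.4}$$

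Let $I_0=I_+\wedge I_-$. On $\{Y>0\}$, use $\Sigma_\pm\ge U_x^\pm$ and (7.3) with $x=\log Y$. This gives $E_C[\Sigma_+\wedge\Sigma_-]\ge YI_0(\log Y)-K\Lambda$, so $E[YI_0(\log Y)]<\infty$. Because (L) fails,
$$\liminf_{x\to\infty}I_0(x)/x=0. \tag{7.5}$$

For any nonnegative, nondecreasing Lipschitz function $J$ with $E[YJ(\log Y)]<\infty$, we have
$$J(x)\,E[Y;YJ(x)^2>e^x]\to0. \tag{7.6}$$
Indeed, on this event $J(\log Y)\ge J(x)-K\log^+J(x)\ge J(x)/2-K$. The indicator of the event tends to zero a.s., so dominated convergence applies.

**Negative weights occur.** Then $I_\pm\le I_0+K$, so (7.6) holds for $J=I_\pm$. By (7.1), $\delta_\pm\to0$. By (7.4) and Theorem 1(iii), $r_+$ and $r_-$ have a common limit. By (7.5), this limit is zero.

**All weights are nonnegative.** By reflection we may assume $EQ\ge0$. Put $h=EQ^--d$. For each $x$, choose a sign for which $I_\pm(x)=I_0(x)$. For that sign, (7.1) and (7.6) give $\delta_\pm(x)=o(1)$. Hence
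$$I_0(x)-EI_0(x-\xi)\ge G_\pm(x)\ge h+o(1).$$
By (3.4), $\liminf I_0(x)/x\ge h/\mu$. So $h\le0$ by (7.5).

Now (7.4) gives $\limsup G_-\le h\le0$. Theorem 1(i), applied to $R^-$, gives $r_-\to0$. Then $G_-\to0$ by Theorem 1(ii), which forces $h=0$. Thus
$$r_-\to0,\qquad G_+(x)=EQ-\delta_+(x)+o(1). \tag{7.7}$$
If $EQ=0$, Theorem 1(i) gives $r_+\to0$ as well. This completes the proof of (c). ∎

### 7.5 Proof of (d)

Let $r,I,G$ now refer to $R$ if $\alpha=2$, and to $R^+$ if $\alpha=1$ and $EQ>0$. In the latter case the left tail is negligible by (7.7).

Since $I(x)=O(x)$, the relations (7.1), (7.2) and (7.7) give $G(x)=q-\delta(x)+o(1)$, where $q>0$ and
$$I(x)a(x)-o(1)\le\delta(x)\le I(x)\,a(x-3\log x)+o(1). \tag{7.8}$$

Suppose $r\to H\in(0,\infty)$. Then $I(x)\sim Hx$, and $\delta\to q-\mu H$ by Theorem 1(ii). So (7.8) gives
$$\limsup_{x\to\infty}xa(x)\le\frac qH-\mu\le\liminf_{x\to\infty}xa(x-3\log x)=\liminf_{x\to\infty}xa(x).$$
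Thus $c=\lim xa(x)$ exists, and $H=q/(\mu+c)$.

Conversely, suppose $xa(x)\to c<\infty$. Put $z(x)=I(x)/x$ and $w(x)=\int_1^xz(y)\,dy$. By (7.8), $G=q-cz+o(1)$. Then (3.4) gives
$$\mu xw'(x)+cw(x)=(q+o(1))x.$$
Equivalently, $(x^{c/\mu}w)'=x^{c/\mu}(q+o(1))/\mu$. Integrating gives $w(x)\sim qx/(\mu+c)$, and substituting back gives $z(x)\to q/(\mu+c)$. Therefore $G(x)\to\mu q/(\mu+c)$. By Theorem 1(ii), $r(x)\to q/(\mu+c)$. ∎
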